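\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}

\newcommand{\ol}{\overline}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\MNST}{\mathbf{MNST}}
\newcommand{\uMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\uMPST}{\mathbf{\underline{M}PST}}
\newcommand{\uMNST}{\mathbf{\underline{M}NST}}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\ua}{\underline{a}_{\Nis}}
\newcommand{\aNis}{a_{\Nis}}
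\newcommand{\uSig}{\underline{\Sigma}^{\mathrm{fin}}}
\newcommand{\Sig}{\Sigma^{\mathrm{fin}}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\colim}{\varinjlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}

\title[Sheaves on proper modulus pairs]{Sheaves with transfers on proper modulus pairs:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19E15; 14F42; 14F20}
\keywords{modulus pair; presheaf with transfers; henselian pair}

\begin{document}

\begin{abstract}
We give a short proof, using no topology on proper modulus pairs, of the
theorem of Kahn, Miyazaki, Saito and Yamazaki on sheafification and
cohomology for such pairs. One clause of the published statement, the
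exactness of the restriction functor $\tau^{\Nis}$, is false over every
field. We give a counterexample to it, prove all the other assertions, and
replace it by an acyclicity theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note concerns the main theorem of \cite{II}, in which Kahn, Miyazaki,
Saito and Yamazaki pass from their sheaf theory for arbitrary modulus pairs
\cite{I} to a sheaf theory for proper ones. We show that this passage
comes down to extending sections across a divisor, by the argument
familiar for quasi-coherent sheaves.

Fix a field $k$. A \emph{modulus pair} $M=(\ol M,M^\infty)$ is a separated
$k$-scheme of finite type with an effective Cartier divisor whose
complement $M^\circ$ is smooth. Such pairs form an additive category
$\uMCor$ (see \S\ref{ss:pairs}). Let $\tau:\MCor\to\uMCor$ be the inclusion
of the full subcategory of \emph{proper} pairs, those with $\ol M$ proper
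over $k$. Write $\MPST$ and $\uMPST$ for the corresponding categories of
additive abelian presheaves, and $\Ztr(M)$ for the presheaf represented by
$M$. The restriction $\tau^*:\uMPST\to\MPST$ has a left adjoint $\tau_!$.

\begin{Definition}
Given $F\in\uMPST$ and $M\in\uMCor$, the rule $V\mapsto F(V,M^\infty|_V)$
defines a presheaf $F_M$ on the small Nisnevich site of $\ol M$. We call
$F$ a \emph{sheaf} if all the $F_M$ are sheaves. Sheaves form a full
subcategory $\uMNST\subset\uMPST$.
\end{Definition}

\begin{Definition}
A \emph{modification} $M'\to M$ of modulus pairs is a proper morphism
$\ol{M'}\to\ol M$ which pulls $M^\infty$ back to $M'^{\infty}$ and is an
isomorphism over $M^\circ$. Modifications form a subcategory $\uSig$ of
$\uMCor$. We put $\Sig=\uSig\cap\MCor$.
\end{Definition}

Our starting point, like that of \cite{II}, is the non-proper theory.

\begin{theorem}[{\cite[Theorem 2]{I}}]\label{T1}\leavevmode
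\begin{enumerate}
\item The inclusion of $\uMNST$ in $\uMPST$ admits an exact left adjoint
$\ua$, and $\uMNST$ is a Grothendieck category. The natural map
\[
\colim_{N\in\uSig\downarrow M}(F_N)_{\Nis}(\ol N)\longrightarrow(\ua F)(M)
\]
is bijective, where $(-)_{\Nis}$ is sheafification on the small site.
\item Each $\Ztr(M)$ is a sheaf, and for $F\in\uMNST$ and $i\ge0$ one has
canonically
\[
\Ext^i_{\uMNST}(\Ztr(M),F)\simeq
\colim_{N\in\uSig\downarrow M}H^i_{\Nis}(\ol N,F_N).
\]
\end{enumerate}
\end{theorem}

\begin{Definition}
The full subcategory $\MNST\subset\MPST$ consists of those $F$ for which
$\tau_!F$ is a sheaf. The restriction of $\tau_!$ is written
$\tau_{\Nis}:\MNST\to\uMNST$.
\end{Definition}

\begin{theorem}[see \S\ref{ss:formal} and \S\ref{ss:ext}]\label{T2}\leavevmode
\begin{enumerate}
\item The functor $\tau^*$ restricts to a functor
$\tau^{\Nis}:\uMNST\to\MNST$, right adjoint to $\tau_{\Nis}$. The functor
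$\tau_{\Nis}$ is exact and fully faithful.
\item The inclusion of $\MNST$ in $\MPST$ admits an exact left adjoint
$\aNis$, with $\ua\tau_!\simeq\tau_{\Nis}\aNis$, and $\MNST$ is a
Grothendieck category.
\item For $M\in\MCor$, the presheaf $\Ztr(M)$ lies in $\MNST$, and for
$F\in\MNST$ and $i\ge0$ one has canonically
\[
\Ext^i_{\MNST}(\Ztr(M),F)\simeq
\colim_{N\in\Sig\downarrow M}H^i_{\Nis}(\ol N,(\tau_{\Nis}F)_N).
\]
\end{enumerate}
\end{theorem}

This is all of \cite[Theorem 2]{II} except for one clause, which asserts
that $\tau^{\Nis}$ is exact. \emph{We do not prove that clause, because it
is false.} The situation is as follows.

\begin{theorem}[see \S\ref{ss:counter}]\label{T3}\leavevmode
\begin{enumerate}
\item For every field $k$, the functor $\tau^{\Nis}$ fails to be right
exact.
\item One has $R^q\tau^{\Nis}(\tau_{\Nis}F)=0$ for all $F\in\MNST$ and
$q>0$.
\end{enumerate}
\end{theorem}

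The published proof of Theorem \ref{T2} (3) goes through the exactness of
$\tau^{\Nis}$, so our argument also repairs that proof. The faulty step is
located in Remark \ref{rk:error}.

In \cite{II}, parts (1) and (2) rest on two further papers. Miyazaki
\cite{Mi} constructs a complete and regular cd-structure on proper pairs by
means of an off-diagonal functor. Kahn and Miyazaki \cite{KaMi} prove that
its distinguished squares are cofinal among the compactifications of a
normal Nisnevich square. The functor $\aNis$ is then glued from the
sheafifications on two other categories. One consequence, recorded in
\cite[\S1.3]{Sa}, is that $\ua$ preserves the essential image of $\tau_!$.

We prove this last statement first and directly (Theorem \ref{thm:key}).
Parts (1) and (2) are formal consequences of it, and part (3) follows
because $\tau_{\Nis}$ takes injectives to flasque sheaves. We never
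compactify a square, nor use presheaves without transfers. Besides Theorem
\ref{T1}, we rely only on Nagata compactification and standard facts on
schemes, the less elementary of which are stated in the appendix. No result
of \cite{II}, \cite{Mi} or \cite{KaMi} is used.

The geometric ingredient is that Nisnevich covers extend across a divisor
after blowing up (Proposition \ref{prop:extend}). Results of this kind are
known: see \cite[Lemma 2.5.1]{Te2} for Zariski covers, \cite[\S2]{KaMi} for
elementary squares, and \cite[Chapter 4]{KeMi} for general covers. We give
a complete proof. Its idea comes from Temkin's relative Riemann--Zariski
spaces \cite{Te1} and from the description of their henselian local rings
by Kelly and Miyazaki \cite[Proposition 3.4]{KeMi}.

\subsection*{Notation and conventions}
We write $\Sch$ for the category of separated $k$-schemes of finite type.
Small Nisnevich sites are formed inside $\Sch$. Since our schemes are
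noetherian and our presheaves additive, we take Nisnevich covers to consist
of a single morphism. Nagata's theorem \cite{Co} is used in the following
form: a morphism in $\Sch$ with reduced source is a dense open immersion
into a reduced scheme, followed by a proper morphism.

\section{Presheaves on modulus pairs}

\subsection{Review of correspondences and covers}\label{ss:pairs}
If $M$ is a modulus pair, then $M^\circ$ is schematically dense in $\ol M$,
so $\ol M$ is reduced. The group $\uMCor(M,N)\subset\Cor(M^\circ,N^\circ)$
is generated by the integral finite correspondences $Z$ with two
properties: the closure $\ol Z\subset\ol M\times\ol N$ is proper over
$\ol M$, and $p_1^*M^\infty\ge p_2^*N^\infty$ on the normalization of
$\ol Z$. In particular modifications are invertible in $\uMCor$.

A \emph{cover} of $M$ is a composite $V\to M'\to M$, where $M'\to M$ is a
modification, $\ol V\to\ol{M'}$ is a Nisnevich cover, and $V^\infty$ is the
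pull-back of $M^\infty$. We write $V^{[2]}$ for
$\ol V\times_{\ol{M'}}\ol V$ with the pull-back of $M^\infty$. Theorem
\ref{T1} (1) and the definition of a sheaf give the following, for
$F\in\uMPST$ and $G\in\uMNST$.
\begin{itemize}
\item[(S1)] Every element of $\ua F(M)$ comes from $F$ on some cover of $M$.
\item[(S2)] An element of $F(M)$ vanishes in $\ua F(M)$ if and only if it
vanishes on some cover.
\item[(S3)] For every cover, $G(M)$ is the equalizer of
$G(V)\rightrightarrows G(V^{[2]})$.
\end{itemize}

\subsection{Extendable presheaves}

\begin{defn}
A \emph{boundary} on a modulus pair $N$ is an effective Cartier divisor $C$
on $\ol N$ with $|C|\subset|N^\infty|$. We then put
\[
N_n=(\ol N,N^\infty+nC)\quad(n\ge0),\qquad
N-C=(\ol N-|C|,\,N^\infty|_{\ol N-|C|}).
\]
The identity of $N^\circ$ defines morphisms $N-C\to N_{n+1}\to N_n$. We
call $F\in\uMPST$ \emph{extendable} if
\begin{equation}\label{eq:ext}
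\colim_n F(N_n)\longrightarrow F(N-C)
\end{equation}
is bijective for every $N$, proper or not, and every boundary $C$ on $N$.
\end{defn}

Extendable presheaves are stable under kernels and colimits in $\uMPST$.
If $V\to N$ is a cover, then $C$ pulls back to a boundary on $V$ and on
$V^{[2]}$, still written $C$. The morphisms $V_n\to N_n$ and $V-C\to N-C$
are again covers.

\begin{lemma}\label{lem:comp}
Every modulus pair $M$ has the form $N-C$ with $N$ proper.
\end{lemma}

\begin{proof}
Embed $\ol M$ as a dense open subscheme of a reduced proper scheme. Blow up
the reduced complement, and then the schematic closure of $M^\infty$. This
does not change $\ol M$. It yields a proper scheme $\ol N$ with effective
Cartier divisors $C$ and $D$ such that $\ol N-|C|=\ol M$ and
$D|_{\ol M}=M^\infty$. Take $N=(\ol N,D+C)$.
\end{proof}

\begin{lemma}\label{lem:tau}
The functor $\tau_!$ is exact and fully faithful. Its essential image
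consists of the extendable presheaves.
\end{lemma}

\begin{proof}
Both $\tau_!$ and $\tau^*$ preserve colimits and send $\Ztr(L)$ to
$\Ztr(L)$ for $L$ proper. Every object of $\MPST$ is a cokernel of a map
between direct sums of such presheaves. Hence
$\mathrm{id}\simeq\tau^*\tau_!$, and $\tau_!$ is fully faithful.

For the same reason, all the $\tau_!F$ are extendable as soon as $\Ztr(L)$
is extendable for $L$ proper. For this presheaf the groups in
\eqref{eq:ext} are subgroups of $\Cor(N^\circ,L^\circ)$, so the map is
injective. Let $Z\in\uMCor(N-C,L)$ be integral. Its closure in
$\ol N\times\ol L$ is proper over $\ol N$. On the normalization of this
closure, the divisor $p_1^*N^\infty-p_2^*L^\infty$ is effective away from
$p_1^*C$. It therefore becomes effective on adding $np_1^*C$ for large $n$,
which says that $Z\in\uMCor(N_n,L)$.

Conversely, let $F$ be extendable. The counit $\tau_!\tau^*F\to F$ is a map
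of extendable presheaves which is bijective on proper pairs. By Lemma
\ref{lem:comp} it is an isomorphism. Finally, the same lemma and the
formula $\tau_!F(N-C)=\colim_nF(N_n)$, for $N$ proper and $F\in\MPST$, show
that $\tau_!$ is exact.
\end{proof}

\begin{rk}
These two lemmas are variants of \cite[Lemma 1.8.2 and Proposition
2.4.1]{I}. They show that extendability is equivalent to Saito's
$M$-reciprocity \cite[Definition 1.26]{Sa}. For proper $N$, the system
$(N_n)$ appears in \cite[\S1.1]{Sa}. We allow non-proper $N$ so that
\eqref{eq:ext} can be applied on covers.
\end{rk}

\section{Extension of covers}

\subsection{Covers of schemes}
Let $Y\in\Sch$ be reduced, let $C$ be an effective Cartier divisor on $Y$,
and put $X=Y-|C|$. A \emph{model} is a proper morphism $Y'\to Y$ which is
an isomorphism over $X$, with $Y'$ reduced and $X$ dense in $Y'$. The
divisor $C$ pulls back to an effective Cartier divisor on each model.
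Models form a cofiltered ordered set, since two of them are dominated by
the closure of $X$ in their fibre product. For a $Y$-scheme $V$, put
$V_X=V\times_YX$.

\begin{prop}\label{prop:extend}
For every Nisnevich cover $U\to X$, there are a model $Y'$ and a Nisnevich
cover $V\to Y'$ such that $V_X\to X$ factors through $U$.
\end{prop}

\begin{proof}
Refining $U$, we may assume it affine. Call a point $y$ of a model $Y'$
\emph{good} if there is an \'etale map $V\to Y'$ in $\Sch$ to which
$\Spec k(y)\to Y'$ lifts, and such that $V_X\to X$ factors through $U$.
Points of $X$ are good. By base change, a point lying over a good point is
good.

\emph{Step 1: passage to the limit.} With $y$ and $V$ as above, the lift
spreads out to a section of $V$ over a neighbourhood of $y$ in
$\ol{\{y\}}$. So the same $V$ serves for all points of a locally closed
subset containing $y$. Such a subset is open in the constructible topology
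of $Y'$, which is compact Hausdorff. If all points of some model are good,
the disjoint union of finitely many such $V$ is thus the required cover.

Suppose that this does not happen. The sets of points that are not good
then form a cofiltered system of nonempty compact Hausdorff spaces. Its
limit contains a family $(y')$, with $y'\in Y'$. Put
\[
A=\colim_{Y'}\sO_{Y',y'},\qquad B=\colim_{Y'}\sO^h_{Y',y'}.
\]
Then $A\to B$ is a local map of local rings, and $B$ is henselian. Let $c$
be an equation of $C$ at the chosen point of $Y$. It is a nonzerodivisor in
$A$ and in $B$. It is not a unit, since points of $X$ are good. The proper
ideals
\[
\fp=\bigcap_{n\ge0}c^nA\subset A,\qquad \fq=\fp B\subset B
\]
therefore satisfy $c\fp=\fp$ and $c\fq=\fq$. Hence $\fp$ is also an ideal
of $A[1/c]$, and $\fq$ is also an ideal of $B[1/c]$.

\emph{Step 2: $A[1/c]/\fp$ is a field.} Let $a\in A-\fp$, and choose $n$
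with $a\notin c^nA$. On some model $Y'$, the ideal $(a,c^n)$ defines a
closed subscheme of a neighbourhood of $y'$. Its schematic closure in $Y'$
does not meet $X$, so blowing it up gives another model. Thus $(a,c^n)A$ is
principal. As $A$ is local, this ideal is generated by $a$ or by $c^n$, and
the second case is excluded. So $a$ divides $c^n$ and is a unit in
$A[1/c]$.

\emph{Step 3: lifting.} Field-valued points lift along Nisnevich covers.
Hence $\Spec(A[1/c]/\fp)\to X$ lifts to $U$, and so does
$\Spec(B[1/c]/\fq)\to X$. The pair $(B,\fq)$ is henselian, and this
property depends only on the non-unital ring $\fq$ (Lemma \ref{lem:hens}
(1), (2)). So $(B[1/c],\fq)$ is henselian. By Lemma \ref{lem:hens} (3),
applied to the affine scheme $U\times_X\Spec B[1/c]$, the map
$\Spec B[1/c]\to X$ lifts to $U$.

Since $U$ is finitely presented over $X$, such a lift exists already on
$\Spec\sO^h_{Y',y'}[1/c]$ for some model $Y'$, and then on $V_X$ for some
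affine Nisnevich neighbourhood $V$ of $y'$. So $y'$ is good, a
contradiction.
\end{proof}

\subsection{Covers of modulus pairs}

\begin{cor}\label{cor:extend}
Let $C$ be a boundary on $N$, and let $U\to N-C$ be a cover. There is a
cover $V\to N$ such that $V-C\to N-C$ factors through $U$.
\end{cor}

\begin{proof}
Write the given cover as $U\to M'\to N-C$. By Nagata's theorem, $\ol{M'}$
is a dense open subscheme of a reduced scheme $Y$ proper over $\ol N$.
Being proper over $\ol N-|C|$, it is closed in the preimage of $\ol N-|C|$
in $Y$, hence equal to that preimage. As $N^\circ$ is dense in $Y$, the
divisors $C$ and $N^\infty$ pull back to $Y$ and to its models. Apply
Proposition \ref{prop:extend} to $Y$ and $\ol U\to\ol{M'}$, and give the
resulting schemes the pull-back of $N^\infty$.
\end{proof}

\section{Sheaves on proper modulus pairs}

\subsection{Sheafification of extendable presheaves}
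The next proof is modelled on the extension of sections of a quasi-coherent
sheaf \cite[Chapter II, Lemma 5.14]{Ha}. Increasing $n$ plays the role of
multiplying by an equation of $C$.

\begin{thm}\label{thm:key}
If $F\in\uMPST$ is extendable, then so is $\ua F$.
\end{thm}

\begin{proof}
Put $G=\ua F$ and $K=\Ker(F\to G)$. Let $C$ be a boundary on a pair $N$.

\emph{Reduction to $F\subset G$.} The map \eqref{eq:ext} is injective for
$K$, because $K\subset F$. Let $s\in K(N-C)$, and extend it to
$t\in F(N_n)$. By (S2) and Corollary \ref{cor:extend}, there is a cover
$V\to N$ with $s|_{V-C}=0$. Since $F$ is extendable, $t|_{V_m}=0$ for some
$m\ge n$. So $t|_{N_m}\in K(N_m)$ by (S2). Thus $K$ is extendable, and so
is $F/K$. As $\ua(F/K)=G$, we may assume that $F\subset G$.

\emph{Injectivity.} Let $s\in G(N_n)$ vanish on $N-C$. Replacing $N$ by
$N_n$, we may take $n=0$. By (S1), there is a cover $V\to N$ with
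$s|_V\in F(V)$. This section of $F$ vanishes on $V-C$, hence on some $V_m$.
So $s|_{N_m}=0$ by (S3).

\emph{Surjectivity.} Let $s\in G(N-C)$. By (S1) and Corollary
\ref{cor:extend}, there is a cover $V\to N$ with $s|_{V-C}\in F(V-C)$.
Extend this section to $t\in F(V_n)$. The two pull-backs of $t$ to
$V^{[2]}_n$ agree on $V^{[2]}-C$. Since $F$ is extendable, they agree once
$n$ is increased. By (S3), $t$ then descends to an element of $G(N_n)$. The
restriction of this element to $N-C$ is $s$, as the two coincide on the
cover $V-C$.
\end{proof}

\subsection{Proof of Theorem \ref{T2} (1) and (2)}\label{ss:formal}
By Lemma \ref{lem:tau}, $\tau_{\Nis}$ is an equivalence of $\MNST$ with the
full subcategory of extendable sheaves in $\uMNST$. Kernels of sheaves are
computed in presheaves, and colimits of sheaves are obtained by sheafifying
colimits of presheaves. By Theorem \ref{thm:key}, this subcategory is
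therefore stable under both. Hence $\MNST$ is a cocomplete abelian category
with exact filtered colimits, and $\tau_{\Nis}$ is exact and fully
faithful. For $M$ proper, $\tau_!\Ztr(M)=\Ztr(M)$ is a sheaf by Theorem
\ref{T1} (2). So $\Ztr(M)\in\MNST$. These objects generate $\MNST$ by
Yoneda's lemma, and $\MNST$ is Grothendieck.

Define $\aNis=\tau^*\ua\tau_!$. Theorem \ref{thm:key} and Lemma
\ref{lem:tau} give $\tau_!\aNis\simeq\ua\tau_!$, so $\aNis$ takes values in
$\MNST$. For $F\in\MPST$ and $G\in\MNST$, we get
\[
\Hom(\aNis F,G)=\Hom(\ua\tau_!F,\tau_!G)=\Hom(\tau_!F,\tau_!G)=\Hom(F,G).
\]
Thus $\aNis$ is left adjoint to the inclusion. It is exact because
$\ua\tau_!$ is exact and $\tau_{\Nis}$ is exact and faithful. This proves
(2).

Finally, let $G\in\uMNST$ and $T=\tau_!\tau^*G$. We must show that $T$ is a
sheaf. By Lemma \ref{lem:tau} and adjunction, every map from an extendable
presheaf to $G$ factors uniquely through the counit $\varepsilon:T\to G$.
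Since $G$ is a sheaf, $\varepsilon$ factors as
\[
T\xrightarrow{\ \eta\ }\ua T\xrightarrow{\ \varepsilon'\ }G.
\]
By Theorem \ref{thm:key}, $\ua T$ is extendable, so
$\varepsilon'=\varepsilon r$ for some $r:\ua T\to T$. Then
$\varepsilon r\eta=\varepsilon$, and uniqueness gives
$r\eta=\mathrm{id}_T$. So $T$ is a direct summand of a sheaf, hence a
sheaf. This means that $\tau^*G\in\MNST$. The adjunction $(\tau_!,\tau^*)$
now restricts to the two full subcategories of sheaves, which completes the
proof of (1).\qed

\section{Cohomology}

\subsection{Proof of Theorem \ref{T2} (3)}\label{ss:ext}
A sheaf on a small Nisnevich site is \emph{flasque} if its restriction maps
along all open immersions of the site are surjective. The next lemma adapts
the argument given for a different functor in \cite[Lemma 6.3.1]{II}.

\begin{lemma}\label{lem:inj}
Let $I\in\MNST$ be injective, and put $G=\tau_{\Nis}I$. For every
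$M\in\uMCor$, the sheaf $G_M$ is flasque, and
$\Ext^i_{\uMNST}(\Ztr(M),G)=0$ for $i>0$.
\end{lemma}

\begin{proof}
As $M$ is arbitrary, for the first claim it suffices to show that
$G(M)\to G(U)$ is onto when $U=(\ol U,M^\infty|_{\ol U})$ with
$\ol U\subset\ol M$ open. Write $M=N-C$ with $N$ proper. Let
$\pi:\ol L\to\ol N$ be the blow-up of the reduced complement of $\ol U$,
with exceptional divisor $E$. Then $L=(\ol L,\pi^*N^\infty+E)$ is a proper
pair with boundary $E$, and $L-E=U$.

Any $s\in G(U)$ extends to an element of $G(L_n)=I(L_n)$ for some $n$. The
morphism $\pi:L_n\to N$ is an open immersion on interiors, so
$\Ztr(L_n)\to\Ztr(N)$ is a monomorphism in $\MNST$. As $I$ is injective,
$I(N)\to I(L_n)$ is onto. Thus $s$ comes from $G(N)$, and hence from
$G(M)$.

The second claim follows from the first, applied to the modifications of
$M$, by Lemma \ref{lem:flasque} and Theorem \ref{T1} (2).
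\end{proof}

Let $M$ be proper, and let $F\to I^\bullet$ be an injective resolution in
$\MNST$. Since $\tau_{\Nis}$ is exact, $\tau_{\Nis}I^\bullet$ is a
resolution of $\tau_{\Nis}F$. By Lemma \ref{lem:inj}, its terms are acyclic
for $\Hom(\Ztr(M),-)$. Therefore
\[
\Ext^i_{\MNST}(\Ztr(M),F)=H^i(I^\bullet(M))
=H^i(\tau_{\Nis}I^\bullet(M))=\Ext^i_{\uMNST}(\Ztr(M),\tau_{\Nis}F).
\]
We conclude by Theorem \ref{T1} (2), since every modification of $M$ is a
proper pair.\qed

\subsection{Proof of Theorem \ref{T3}}\label{ss:counter}
(1) Let $P=(\mathbf P^1,\emptyset)$ and
$U=(\mathbf A^1\sqcup\mathbf A^1,\emptyset)$, and let $p:U\to P$ be the
standard affine cover. The map $G(P)\to G(U)$ is injective for every sheaf
$G$. So $\Ztr(U)\to\Ztr(P)$ is an epimorphism in $\uMNST$.

Suppose that $\tau^{\Nis}$ is right exact. Applying it, and then the left
adjoint $\tau_{\Nis}$, we obtain an epimorphism of sheaves
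\begin{equation}\label{eq:epi}
\tau_!\tau^*\Ztr(U)\longrightarrow\tau_!\tau^*\Ztr(P)=\Ztr(P).
\end{equation}
Apply (S2) to the class of $\mathrm{id}_P$ in the presheaf cokernel. We
find a cover $f:V\to P$ such that $f\in\Ztr(P)(V)$ lifts to
$\tau_!\tau^*\Ztr(U)(V)$. Write $V=N-C$ with $N$ proper. By Lemma
\ref{lem:tau}, the lift comes from some $\alpha\in\uMCor(N_n,U)$. Thus
\[
f=p\circ\alpha\quad\text{in }\Cor(V^\circ,\mathbf P^1).
\]
The closure in $\ol N\times\ol U$ of a component of $\alpha$ is proper over
$\ol N$, hence over $k$. Its image in the affine scheme $\ol U$ is
therefore a closed point. So the support of $p\circ\alpha$ has finite image
in $\mathbf P^1$. But $f:V^\circ\to\mathbf P^1$ is surjective, a
contradiction.

(2) Choose injective resolutions $F\to I^\bullet$ in $\MNST$ and
$\tau_{\Nis}F\to J^\bullet$ in $\uMNST$, and a map of resolutions
$\tau_{\Nis}I^\bullet\to J^\bullet$. By Lemma \ref{lem:inj}, this map is a
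quasi-isomorphism on sections over every $M$. So
$I^\bullet\to\tau^{\Nis}J^\bullet$ is a quasi-isomorphism in $\MPST$. As
$\aNis$ is exact, it is one in $\MNST$.\qed

\begin{rk}\label{rk:error}
We have shown that \eqref{eq:epi} is not an epimorphism. This contradicts
\cite[Theorem 5.4.1]{II}, from which the exactness of $\tau^{\Nis}$ is
deduced there. The proof of that theorem lifts cycles along a section
$s_0:Z\to Z\times_{\ol M}\ol U$, and needs the lift to preserve the
condition called $(\clubsuit)_\lambda$. Before lifting, this condition asks
that a closure in $\ol{X_\lambda}\times\ol M$ be proper over the proper
scheme $\ol{X_\lambda}$. After lifting, it asks the same of a closure in
$\ol{X_\lambda}\times\ol U$. For $M=P$ and $U$ as above, the first
requirement is automatic, while the second holds only for cycles with
finite image in $\ol U$.
\end{rk}

\appendix
\section{Nisnevich toolbox}

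\subsection{Henselian pairs}

\begin{lemma}[{\cite[Tags 09XI and 0DYD]{St}}]\label{lem:hens}
Let $I$ be an ideal of a ring $R$.
\begin{enumerate}
\item If $R$ is henselian local and $I\ne R$, then $(R,I)$ is a henselian
pair.
\item \textup{(Gabber)} The pair $(R,I)$ is henselian if and only if $1+I$
is a multiplicative group and every polynomial
$T^n(T-1)+a_nT^n+\dots+a_0$, with $n\ge1$ and all $a_i\in I$, has a root in
$1+I$. In particular, this property depends only on the non-unital ring $I$.
\item If $(R,I)$ is henselian and $S$ is an \'etale $R$-algebra, then every
$R$-algebra map $S\to R/I$ lifts to an $R$-algebra map $S\to R$.
\end{enumerate}
\end{lemma}

\subsection{Flasque sheaves}
An \emph{elementary square} is given by an open subscheme $U\subset X$ and
an \'etale map $V\to X$ which is an isomorphism over
$(X-U)_{\mathrm{red}}$. For an abelian presheaf $F$, it defines a complex
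in degrees $0,1,2$:
\[
C(F)=\bigl[F(X)\to F(U)\oplus F(V)\to F(U\times_XV)\bigr].
\]
A presheaf $F$ with $F(\emptyset)=0$ is a Nisnevich sheaf if and only if
$H^0C(F)=H^1C(F)=0$ for all elementary squares (\cite[\S3, Proposition
1.4]{MV}, whose proof applies equally to the small site). The following
consequence is known; see Riou \cite{Ri}.

\begin{lemma}\label{lem:flasque}
If $S\in\Sch$ and $F$ is a flasque sheaf on $S_{\Nis}$, then
$H^i_{\Nis}(S,F)=0$ for $i>0$.
\end{lemma}

\begin{proof}
Embed $F$ in an injective sheaf $J$, and let $Q$ be the presheaf quotient.
Since $F$ is a flasque sheaf, each complex $C(F)$ is acyclic. So
$C(J)\to C(Q)$ is a quasi-isomorphism, and $Q$ is a sheaf. Injective
sheaves are flasque, hence so is $Q$. Now $H^1_{\Nis}(S,F)=0$ because
$J(S)\to Q(S)$ is onto, and $H^{i+1}_{\Nis}(S,F)\simeq H^i_{\Nis}(S,Q)$ for
$i\ge1$. Induction on $i$ finishes the proof.
\end{proof}

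\end{document}
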